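\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\he}{\hat\varepsilon}
\newcommand{\tin}{t_{\rm in}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
{\Large\bf The late-time fate of a perturbed FRW universe\\ with a Chaplygin gas}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The flat FRW universe filled with a modified Chaplygin gas,
$p=A\rho-B/\rho^\alpha$, follows a hyperbolic sine law at late times and tends
to de Sitter space. We determine what becomes of this solution under small
analytic perturbations, with no symmetry and with vorticity allowed, when the
limiting squared sound speed $K=A+\alpha(1+A)$ is at least one. This range
includes the original Chaplygin gas. The metric stays close to the hyperbolic
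sine law, but for an open dense set of data the solution breaks down in finite
time. The lifespan is $\ln(1/\varepsilon)/[(3K-1)H_*]+O(1)$ when the
perturbation and its circulation are both of size $\varepsilon$, where $H_*$ is
the de Sitter rate. For $K=1$ the fluid velocity becomes null on a spacelike
hypersurface. For $K>1$ a curvature derivative diverges there at finite density.
The deceleration parameter of the fluid tends to $-10$ in the first case and to
$-\infty$ in the second.
\end{abstract}

\section{Introduction}

Supernova observations show that cosmic expansion is accelerating \cite{riess}.
Among the explanations on offer, the Chaplygin gas is economical because a single
fluid gives both the early deceleration and the late acceleration. Its modified
form (MCG) \cite{benaoum,debnath} has the equation of state
\begin{equation}\label{eos}
p=A\rho-\frac{B}{\rho^\alpha}.
\end{equation}
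As the gas dilutes, its squared sound speed tends to $K=A+\alpha(1+A)$.

The homogeneous problem is well understood. The flat Friedmann equation has been
integrated in hypergeometric form \cite{debnath}, and in elementary form for
special parameters \cite{cgy}. Panigrahi and Chatterjee \cite{pc} solved its
first order late-time approximation and obtained a power of a hyperbolic sine for
the scale factor. They found that $p/\rho$ and the deceleration parameter tend to
$-1$, with no big rip. The families they examine have $K\ge1$ when
$\alpha=1$, $A\ge0$, when $\alpha=(1-A)/(1+A)$, and when
$\alpha=(1-3A)/(1+3A)\ge1$. The fit $A=-0.085$, $\alpha=1.724$ of Lu et al
\cite{lu} gives $K\approx1.49$.

Whether this late-time picture survives inhomogeneity depends on $K$. Nonlinear
stability is known for linear equations of state with a cosmological constant and
$0<K\le1/3$ \cite{speck,lvk}, and for a class of Chaplygin gases of low sound speed
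\cite{lw}. Above $1/3$ peculiar velocities grow \cite{barrow77,rendall}. For
$1/3<K<1$ the resulting instability has been proved in part of that range, under
symmetry and on a fixed background \cite{oliynyk}, and studied numerically with
gravity \cite{marshall}. In homogeneous models with such sound speeds, the fluid
can reach infinite expansion in finite proper time while the spacetime remains
complete \cite{chl}.

Two results reach $K=1$, both for irrotational flow. LeFloch and Wei \cite{lfw}
state future stability for $A=0$, $0<\alpha\le1$, working with the velocity
potential. Fournodavlos \cite{fourn}, whose work is the closest to ours, treats
the linear stiff fluid with a cosmological constant in Sobolev spaces. He shows
that the gradient of the potential in general becomes spacelike. We know of no
corresponding result with vorticity, or for $K>1$.

Here we treat every $K\ge1$ and every sufficiently small analytic perturbation. We
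show that the law of \cite{pc} holds without symmetry, up to a small relative
error, and we find when and how it ends. The singularity for $K>1$ is of the weak
kind introduced by Barrow \cite{barrow04}. Inhomogeneous sudden singularities have
been constructed as series about the singular time \cite{bct}; ours arise from an
open dense set of regular data near FRW. The proof combines Kelvin's circulation
theorem, the Cauchy--Kovalevskaya theorem on shrinking complex strips, and the
uniformization device of Leray and Choquet-Bruhat \cite{leray,cb}.

Section 2 gives the field equations. Section 3 states and proves the main theorem
and applies it to the three families of \cite{pc}. Section 4 describes the end
state through the Raychaudhuri equation, and section 5 collects the conclusions.

\section{Field Equations}

We take $8\pi G=1$, $A>-1$, $\alpha>-1$, $B>0$ and $K\ge1$, and put
\[
\beta=3K-1,\qquad \rho_*=\Big(\frac{B}{1+A}\Big)^{\frac1{1+\alpha}},\qquad
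H_*=\sqrt{\rho_*/3}.
\]
On the branch $\rho>\rho_*$ the gas is described by a particle density $n>0$. With
$\nu=n^{1+K}$ and $f(\nu)=(1+\nu)^{-\alpha/(1+\alpha)}$, equation (\ref{eos}) gives
\begin{equation}\label{thermo}
\rho=\rho_*(1+\nu)^{\frac1{1+\alpha}},\quad \rho+p=(1+A)\rho_*n\mu,\quad
\mu=n^Kf(\nu),\quad c_s^2=\frac{K+A\nu}{1+\nu}.
\end{equation}
Thus $\mu$ is a constant multiple of the enthalpy per particle.

Bars denote the flat FRW solution, $a(t)$ its scale factor, and $H=\dot a/a$. We
normalize $a$ so that $\bar n=a^{-3}$. Then $\bar\nu=a^{-3(1+K)}$ and
$3H^2=\bar\rho$, whence $\ln a=H_*t+O(1)$ at late times. Keeping the first order
in $\bar\nu$ gives the solution of \cite{pc},
\begin{equation}\label{sinh}
a_{\rm sh}(t)=\left[\frac{\sinh\{\frac32(1+K)H_*(t-t_c)\}}{\sqrt{1+\alpha}}\right]^{\frac{2}{3(1+K)}}.
\end{equation}
The exact and truncated expressions for $dt/d\ln a$ differ by $O(\bar\nu^2)$.
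Hence $a/a_{\rm sh}=1+O(\bar\nu^2)$ at late times, for a suitable $t_c$.

For the perturbed universe we use Gaussian coordinates,
\[
ds^2=-dt^2+g_{ij}(t,x)\,dx^idx^j,\qquad x\in\T=\big(\mathbb R/(2\pi/k_0)\mathbb Z\big)^3,
\]
with $k_0>0$ arbitrary. Let $\Theta_{ij}=\frac12\partial_tg_{ij}$, let $u$ be the
fluid velocity, and put $\gamma=u^0$, $V^i=u^i/\gamma$ and $w_a=\mu u_a$. The
evolution equations are
\begin{align}
&\partial_t\Theta^i_j+(\tr\Theta)\Theta^i_j+\mathrm{Ric}^i_j(g)=(\rho+p)u^iu_j+\tfrac12(\rho-p)\delta^i_j,\label{ein}\\
&\partial_t(\sqrt{\det g}\,n\gamma)+\partial_i(\sqrt{\det g}\,n\gamma V^i)=0,\label{cont}\\
&\partial_tw_i+\partial_i(\mu\gamma)+V^j(\partial_jw_i-\partial_iw_j)=0,\label{euler}
\end{align}
and the constraints are
\begin{equation}\label{con}
\begin{aligned}
\mathrm{Scal}(g)+(\tr\Theta)^2-\Theta^i_j\Theta^j_i&=2[(\rho+p)\gamma^2-p],\\
\nabla_i\tr\Theta-\nabla_j\Theta^j_i&=(\rho+p)\gamma u_i .
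\end{aligned}
\end{equation}
The Bianchi identities give a linear homogeneous evolution system for the
constraints, so an analytic solution that satisfies them initially does so
throughout. Equation (\ref{euler}) contains Kelvin's theorem: $\oint w_i\,dx^i$ is
constant on any loop carried by the flow.

We now scale out the expansion. Put $\sigma=\ln a$, $\tau=1/a$, and
\[
\begin{gathered}
g=a^2h,\qquad Z_l=\tau\partial_lh,\qquad \Theta=a^2H(h+\chi),\qquad w_i=a^{-\beta}\xi_i,\\
G=n\gamma/\bar n,\qquad N=G\sqrt{\det h},\qquad \zeta=(n/\bar n)^2,\qquad E=\mu\gamma/\bar n^K .
\end{gathered}
\]
From now on $f$ is evaluated at $\nu=\bar\nu\zeta^{(1+K)/2}$. We have
$\gamma=G/\sqrt\zeta$, $E=G\zeta^{(K-1)/2}f$ and $V^i=\tau h^{ij}\xi_j/E$. The
normalization of $u$ reads
\begin{equation}\label{C}
\mathcal C\equiv h^{ij}\xi_i\xi_j-\zeta^{K-1}(G^2-\zeta)f^2=0 .
\end{equation}
Equations (\ref{ein})--(\ref{euler}) become
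\begin{equation}\label{sys}
\begin{aligned}
\partial_\sigma h&=2\chi,\qquad\quad \partial_\sigma Z_l=-Z_l+2\tau\partial_l\chi,\\
\partial_\sigma\chi&=-3\chi-(\tr_h\chi)(h+\chi)+2\chi h^{-1}\chi-\frac{\tau^2}{H^2}\mathrm{Ric}(h)+\bar\nu\Sigma,\\
\partial_\sigma N&=-\frac\tau H\,\partial_i\Big(\frac{Nh^{ij}\xi_j}{E}\Big),\\
\partial_\sigma\xi_i&=\beta\xi_i-\frac\tau H\Big[\partial_iE+\frac{h^{jl}\xi_l}{E}(\partial_j\xi_i-\partial_i\xi_j)\Big],
\end{aligned}
\end{equation}
where
\[
H^2\bar\nu\,\Sigma_{ij}=(1+A)\rho_*\bar\nu\,\zeta^{\frac{1-K}2}f^{-1}\xi_i\xi_j
+\tfrac12[(\rho-p)-(\bar\rho-\bar p)]h_{ij}-\dot H\chi_{ij}.
\]
By (\ref{thermo}), $\Sigma$ is analytic in its arguments down to $\bar\nu=0$, and
it vanishes on the background. We write $\tau^2\mathrm{Ric}(h)$ as an expression
linear in $\tau\partial Z$ and $\tau\partial h$, with coefficients depending on $h$
and $Z$. The relation $Z=\tau\partial h$ is preserved by (\ref{sys}).

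The unknown is $U=(h,Z,\chi,N,\xi)$, and FRW is the constant state
$U_*=(I,0,0,1,0)$. There $\partial\mathcal C/\partial\zeta=f^2\neq0$, so near $U_*$
equation (\ref{C}) determines $\zeta$. The system then has the form
\begin{equation}\label{form}
\partial_\sigma U=F(\bar\nu,U)+\tau\,\mathcal G^i(\bar\nu,U)\,\partial_iU,
\qquad F(\bar\nu,U_*)=0,
\end{equation}
with holomorphic coefficients.

\section{Cosmological dynamics}

Let $S_r=\{x\in\mathbb C^3:|\mathrm{Im}\,x|<r\}$. Fix any $R>0$, and any time
$\tin$ after which the background has $c_s^2\ge0$. For $A\ge0$ every $\tin$ is
allowed, including times before the onset of acceleration. By \emph{data} we mean
a real periodic solution of (\ref{con}) at $\tin$ that extends holomorphically to
$S_R$. Its size and its circulation are
\[
\varepsilon=\sup_{S_R}|U-U_*|,\qquad
\Gamma=\sup_{\mathcal L}\frac{|\oint_{\mathcal L}w_i\,dx^i|}{\text{coordinate length of }\mathcal L},
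\]
where $\mathcal L$ runs over smooth loops in $\T$ and $|\cdot|$ is the Euclidean
norm. Thus $\Gamma>0$ unless $w_i\,dx^i$ is an exact form. Put
\[
\he=\varepsilon^{1/(4\beta)},\qquad c_K=\sqrt{(K-1)^{K-1}/K^K},\qquad c_1=1 .
\]
Unless stated otherwise, constants may depend on $A,B,\alpha,\tin,R,k_0$ and the
number $\kappa$ below, but not on the data.

\begin{theorem}
Let $K\ge1$ and $0<\kappa\le\frac12$. All data with sufficiently small
$\varepsilon$ determine an analytic solution, and an analytic one-form $\psi$ on
$\T$ with
\begin{equation}\label{psi}
\Gamma/C\le\max|\psi|\le C\varepsilon ,
\end{equation}
for which the following statements hold.
\begin{enumerate}
\item[(i)] If $\psi\equiv0$, the solution exists for all $t\ge\tin$ and is future
causally geodesically complete.
\item[(ii)] If $\psi\not\equiv0$, let $\Omega=\{x:|\psi(x)|>\kappa\max|\psi|\}$.
There is an analytic function $t_s$ on $\Omega$, with spacelike graph, such that
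\begin{equation}\label{surface}
a(t_s(x))^{\beta}\,|\psi(x)|=c_K+O(\he).
\end{equation}
The solution exists on all of $\T$ for $t<T=\min t_s$, and over $\Omega$ for
$t<t_s(x)$.
\item[(iii)] In both cases, throughout the region of existence just described,
\begin{equation}\label{close}
g_{ij}=a^2[\delta_{ij}+O(\he)],\qquad \Theta_{ij}=a^2H[\delta_{ij}+O(\he)].
\end{equation}
\item[(iv)] In case (ii) with $K=1$, as $t\to t_s(x)$ we have $p/\rho\to-1$ and
$\gamma\asymp(t_s-t)^{-1/2}$. The geodesics $x=\text{const}$, $x\in\Omega$, cannot
be continued in any $C^2$ spacetime with a perfect fluid source.
\item[(v)] In case (ii) with $K>1$, the curvature stays bounded near each point of
the graph of $t_s$, and
\[
\rho=\rho_s(x)+\rho_1(x)\sqrt{t_s-t}+O(t_s-t),\qquad \rho_s>\rho_*,\quad\rho_1>0.
\]
The squared fluid speed tends to $1/K+O(\he)$. The time derivative of the
spacetime scalar curvature diverges like $(t_s-t)^{-1/2}$, so the same geodesics
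cannot be continued in any $C^3$ spacetime.
\end{enumerate}
\end{theorem}

By (\ref{sinh}) and (\ref{close}), at late times
$g_{ij}=a_{\rm sh}^2[\delta_{ij}+O(\he+\bar\nu^2)]$. This extends the law of
\cite{pc} to universes without symmetry. The corollary shows that its finite
duration is the rule.

\begin{corollary}
(a) All small data with $\Gamma>0$ break down, and
\begin{equation}\label{life}
\frac{\ln(1/\varepsilon)}{\beta H_*}-C\le T\le\frac{\ln(1/\Gamma)}{\beta H_*}+C .
\end{equation}
These data include an open dense subset of a neighbourhood of FRW. There are
arbitrarily small data with $\Gamma\asymp\varepsilon$.

(b) If $\tin$ is late enough, there are arbitrarily small potential flows that
break down. There are also open sets of arbitrarily small data with $\Omega=\T$,
for which every observer reaches the singular hypersurface in finite proper time.
\end{corollary}

The proof of the theorem follows the universe through successive stages. Cases A
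and B cover the period of small velocity. Cases C and D describe the end, for
$K=1$ and $K>1$ respectively. We first record the form of the
Cauchy--Kovalevskaya (CK) theorem that we need.

\begin{lemma}
Let $\mathcal K\subset\mathbb C^m$ be compact. Let $\mathcal F(s,W,P)$ be
holomorphic and bounded by $M$ for $s$ within $d$ of $[0,L]$, $W$ within $d$ of
$\mathcal K$, and $|P|<d$. Let $W_0$ be periodic and holomorphic on $S_r$. Suppose
that for each $x\in S_r$ the solution of $\partial_s\Psi=\mathcal F(s,\Psi,0)$,
$\Psi(0)=W_0(x)$, stays in $\mathcal K$ for $0\le s\le L$.

There are $c,C>0$, depending only on $m,L,M,d$ and the diameter of $\mathcal K$,
with the following property. If $0<\ell<r$ and $0<\delta\le c\ell$, the problem
$\partial_sW=\mathcal F(s,W,\delta\partial W)$, $W(0)=W_0$, has a unique analytic
solution on $[0,L]\times S_{r-\ell}$. For every constant vector $W_*$,
\[
|W-\Psi|+|\delta\partial W|+|\delta^2\partial^2W|\le C\frac\delta\ell\,\sup_{S_r}|W_0-W_*| .
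\]
\end{lemma}

\noindent\emph{Proof.} Rescale $x$ so that $\delta=1$, and put $P=\partial W$. By
Cauchy's inequality, on $S_{r-\ell/2}$ the initial $P$ is bounded both by
$C\ell^{-1}\sup|W_0-W_*|$ and by $C/\ell$.

Suppose that at time $s_1$ the solution is holomorphic on $S_{r'}$, with
$|W-\Psi|+|P|\le d/4$. Apply the majorant proof of the CK theorem at each point of
$S_{r'-1}$. It continues the solution for a time $s_*$, depending only on the
listed constants, with $|W-\Psi|+|P|\le d/2$. The gradient satisfies
\[
\partial_sP_i=\mathcal F_WP_i+\mathcal F_{P_j}\partial_jP_i ,
\]
which is linear and homogeneous with bounded holomorphic coefficients. After
reducing $s_*$, the linear CK theorem gives $|P|\le C\sup|P(s_1)|$ on $S_{r'-2}$.
At fixed $x$, Gronwall's inequality bounds $|W-\Psi|$ by a constant times the
supremum of $|P|$ up to that time.

Repeat this $\lceil L/s_*\rceil$ times. The total loss of width is bounded, and
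the smallness assumption persists when $\ell$ is large. One more use of Cauchy's
inequality bounds $\partial^2W$. \hfill$\square$

\bigskip
\noindent\textbf{CASE A: A finite initial interval.}
Let $\sigma_{\rm in}=\ln a(\tin)$ and fix any $\sigma_0>\sigma_{\rm in}$. We claim
that small data give a solution with
\begin{equation}\label{A}
|U-U_*|+|\partial U|\le C\varepsilon\quad\text{on }[\sigma_{\rm in},\sigma_0]\times S_{R/2}.
\end{equation}

Linearize (\ref{form}) at $U_*$ and take a Fourier mode $k$. The matrix
$\tau\mathcal G^ik_i$ is block triangular, with blocks $h$, $(Z,\chi)$ and
$(N,\xi)$. The first block is zero. The nonzero eigenvalues of the second have
squares that are eigenvalues of $\tau^2/H^2$ times the map
\[
\chi_{ij}\mapsto|k|^2\chi_{ij}+k_ik_j\tr\chi-k_ik_l\chi_{lj}-k_jk_l\chi_{li}.
\]
This map annihilates the tensors $k_iv_j+k_jv_i$ and acts as $|k|^2$ modulo them.
The third block has eigenvalues $0$ and $\pm\tau c_s|k|/H$, because
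$\partial E/\partial G=fc_s^2$ on the background. So all the eigenvalues are real.

Consequently, for each $b>0$ the linear propagator from $\sigma'$ to
$\sigma\ge\sigma'$ is bounded by $C_be^{b|k|(\sigma-\sigma')}$. To see this,
triangularize the matrix at a given $(\sigma,k/|k|)$ and rescale the basis to make
the off-diagonal entries small. This gives a norm in which the growth rate is at
most $b|k|+C$ near that point. By compactness, finitely many norms and finitely
many time intervals suffice.

Choose $b$ with $2b(\sigma_0-\sigma_{\rm in})=R/4$, put
$r(\sigma)=3R/4-2b(\sigma-\sigma_{\rm in})$, and define
\[
\|v\|_m=\sum_k(1+|k|)^m\sup_\sigma e^{r(\sigma)|k|}|\hat v(\sigma,k)|,\qquad m=0,1 .
\]
The linear solution has $\|\cdot\|_1$ norm at most $C\varepsilon$. Duhamel's
integral maps $\|\cdot\|_0$ boundedly into $\|\cdot\|_1$, since
$\int e^{-b|k|(\sigma-\sigma')}d\sigma'\le C/(1+|k|)$. The norm $\|\cdot\|_0$ is an
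algebra norm, so for small $v,v'$ the nonlinear remainder $Q$ obeys
\[
\|Q(v)-Q(v')\|_0\le C(\|v\|_1+\|v'\|_1)\|v-v'\|_1 .
\]
The contraction principle now gives (\ref{A}). Solutions that are continuous in
time and holomorphic on a strip are unique \cite{nishida}. Our solution therefore
agrees locally with the CK solution and is analytic in $\sigma$ as well.

\bigskip
\noindent\textbf{CASE B: Late times with small velocity.}
Choose $\sigma_0\ge\max(\sigma_{\rm in},0)$ so that $\eta=e^{-\sigma_0}/R$ is
below a small constant depending only on $A,B,\alpha$. If
$\sigma_0=\sigma_{\rm in}$ is possible, Case A is not needed. Put
\[
\sigma_j=\sigma_0+j,\qquad r_j=\tfrac12Re^{-j/2},\qquad D=|h-I|+|Z|+|\chi|+|N-1| .
\]
Let $D_j$ and $Y_j$ be the suprema of $D$ and $|\xi|$ over $S_{r_j}$ at time
$\sigma_j$, and let $M_j=D_j+Y_j$. Then $M_0\le C\varepsilon$. Since
$\bar\nu\le1$, the constants in (\ref{B1})--(\ref{B3}) and (\ref{B5}) below depend
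only on $A,B,\alpha$.

First drop the gradient terms in (\ref{form}). Then $N'=0$, $\xi'=\beta\xi$,
$Z'=-Z$ and $h'=2\chi$. Also
\[
\mathrm{Re}\langle\chi,-3\chi-(\tr\chi)I\rangle\le-3|\chi|^2 ,
\]
so near $U_*$ we have $|\chi|'\le-2|\chi|+C\bar\nu(D+|\xi|)$. Adding these gives
\[
D'\le C\bar\nu(D+|\xi|).
\]
Hence there is a small $\delta_0>0$ such that orbits starting with
$D+|\xi|\le\delta_0$ remain, for unit time, in a fixed compact set on which
(\ref{form}) is regular.

Assume $M_j\le\delta_0$. Apply Lemma 1 with $L=1$, $\delta=e^{-\sigma_j}$ and
$\ell=(1-\vartheta)r_j$, where $\vartheta=e^{-1/4}$. Here
$\delta/\ell\le10\eta e^{-j/2}$ and $\bar\nu\le e^{-j/2}$. The solution continues
to $[\sigma_j,\sigma_{j+1}]\times S_{\vartheta r_j}$, where
\begin{gather}
D\le D_j+Ce^{-j/2}M_j,\label{B1}\\
|\xi-e^{\beta(\sigma-\sigma_j)}\xi(\sigma_j)|+|\tau\partial U|\le C\eta e^{-j/2}M_j .\label{B2}
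\end{gather}
In particular $|\xi|\le C'\delta_0$ there, with $C'\ge1$ independent of
$\delta_0$. We take $\delta_0$ so small that $C'\delta_0\le c_K/2$.

As long as these steps can be repeated, $M_{j+1}\le(e^\beta+Ce^{-j/2})M_j$, so
\begin{equation}\label{B3}
M_j\le CM_0e^{\beta j}.
\end{equation}
Summing (\ref{B1}), and splitting the sum where $\varepsilon e^{\beta i}=1$, gives
\begin{equation}\label{B4}
D\le C\varepsilon+C\sum_{i\ge0}e^{-i/2}\min(\delta_0,C\varepsilon e^{\beta i})\le C\he^2 .
\end{equation}
Thus $D\le\delta_0/2$ for small $\varepsilon$, and only $\xi$ can stop the
iteration.

We must exclude the possibility that $\xi$ becomes large at complex points while
remaining small at real ones. This is the purpose of the shrinking strips. Define
$\delta_1$ by
\[
\delta_1^{1-\vartheta}(C'\delta_0)^\vartheta=\delta_0/2 .
\]
Suppose $\max_{\T}|\xi(\sigma_{j+1})|\le\delta_1$. Apply Hadamard's three-lines
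theorem to $z\mapsto\xi(\sigma_{j+1},x+ze)$, for real $x$ and a real unit vector
$e$, on $0\le\mathrm{Im}\,z<\vartheta r_j$. Since $r_{j+1}=\vartheta^2r_j$, it gives
$Y_{j+1}\le\delta_0/2$. Hence $M_{j+1}\le\delta_0$, and the iteration continues.

Let $J\ge1$ be the first index with $\max_{\T}|\xi(\sigma_J)|>\delta_1$, and put
$J=\infty$ if there is none. Define
\[
\psi=w_i(\sigma_J,\cdot)\,dx^i\quad\text{if }J<\infty,\qquad \psi=0\quad\text{if }J=\infty .
\]
For $J=\infty$ we have $\max|w(\sigma_j)|\le\delta_1e^{-\beta\sigma_j}\to0$. In
either case, (\ref{B2}) and (\ref{B3}) give
\begin{equation}\label{B5}
|e^{\beta\sigma_0}\psi-\xi(\sigma_0)|\le C\eta M_0\quad\text{on }\T .
\end{equation}
This proves the upper bound in (\ref{psi}).

For the lower bound, note that flow lines obey
$dx^i/d\sigma=\tau h^{ij}\xi_j/(HE)$. By (\ref{A}) and (\ref{B2}), the gradient of
this vector field has a bounded integral over $\sigma$. The coordinate length of a
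loop carried by the flow therefore grows by at most a fixed factor. Kelvin's
theorem gives $\Gamma\le C\max|w(\sigma_j)|$ for every finite $j\le J$, which
completes (\ref{psi}).

If $J=\infty$, the solution is global, and (\ref{B4}) gives (\ref{close}). Along a
future directed causal geodesic, $\ddot t=-\Theta_{ij}\dot x^i\dot x^j\le0$, where
dots denote affine derivatives. An inextendible causal geodesic leaves every
compact slab, so $t\to\infty$ with $\dot t$ bounded, and the geodesic is complete.
This proves (i).

From now on $J<\infty$. Put $\tau_J=e^{-\sigma_J}$. Since
$\delta_1\le M_J\le C\varepsilon e^{\beta J}$, we have at time $\sigma_J$ on
$S_{r_J}$
\begin{equation}\label{entry}
D+\bar\nu+\tau_J/r_J=O(\he^2),\qquad |\xi|\le c_K/2 .
\end{equation}
Write $\xi_J=\xi(\sigma_J)=e^{\beta\sigma_J}\psi$. On $\Omega$ we have
$|\xi_J|>\kappa\delta_1$.

\bigskip
\noindent\textbf{CASE C: The final stage for $K=1$.}
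Now $\beta=2$, and (\ref{C}) reads
\[
\zeta=G^2-\frac{h^{ij}\xi_i\xi_j}{f(\bar\nu\zeta)^2}.
\]
For bounded $\xi$ and small $\bar\nu$ this determines $\zeta$ holomorphically, with
no restriction on its sign. The quantities $E=Gf$ and $\Sigma$ are also regular at
$\zeta=0$. So (\ref{form}) remains regular there, although $u$ does not.

Choose $L$ with $e^{2L}\kappa\delta_1=2$, and apply Lemma 1 with $\delta=\tau_J$
and $\ell=r_J/2$. By (\ref{entry}), the solution of (\ref{form}) extends to
$\sigma_J\le\sigma\le\sigma_J+L$, with $D=O(\he)$ and, for real $x$,
\begin{gather*}
\zeta=1-e^{4(\sigma-\sigma_J)}|\xi_J|^2+O(\he),\\
\partial_\sigma\zeta=-4(1-\zeta)+O(\he),\qquad \tau\partial_i\zeta=O(\he).
\end{gather*}
For $x\in\Omega$ there is therefore exactly one zero $\sigma_s(x)$ of $\zeta$, and
it is simple. It depends analytically on $x$ and satisfies (\ref{surface}). The
corresponding hypersurface $t=t_s(x)$ is spacelike because
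$\tau\partial\sigma_s=O(\he)$. Outside $\Omega$ we have
$\zeta\ge1-\kappa^2-O(\he)>0$ up to the time $T$. This proves (ii) and (iii).

As $\zeta\to0$ we have $\rho\to\rho_*$, $p\to-\rho_*$ and
$\gamma=G/\sqrt\zeta\asymp(t_s-t)^{-1/2}$. The Einstein tensor equals
$(1+A)\rho_*f^{-1}w_aw_b+pg_{ab}$. Its limit is
\[
(1+A)\rho_*w_aw_b-\rho_*g_{ab},\qquad w^aw_a=-\mu^2=0,\qquad w_0=-\bar nE\ne0 .
\]
This tensor has no timelike eigenvector, so it is not of perfect fluid form. The
metric is analytic across $t=t_s$, so the same limit is found in a parallel frame
along $x=\text{const}$. In any $C^2$ extension continuing that geodesic, it would
be the Einstein tensor at the endpoint. This proves (iv).

\bigskip
\noindent\textbf{CASE D: The final stage for $K>1$.}
For $\bar\nu=0$ and $G=1$, the function $\zeta^{K-1}(1-\zeta)$ in (\ref{C}) has its
maximum $c_K^2$ at $\zeta_*=(K-1)/K$. The growth of $\xi$ drives the solution to
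this maximum, where (\ref{C}) can no longer be solved for $\zeta$.

We therefore treat $W=(U,\zeta)$ as the unknown and append the equation
$\zeta^{2-K}\partial_\sigma\mathcal C=0$ to (\ref{sys}). The result has the form
\begin{equation}\label{ext}
\mathcal A^0\partial_\sigma W+\tau\mathcal A^i\partial_iW=\tilde F .
\end{equation}
Its coefficients are holomorphic near states with $\zeta>0$, real $\xi$, and small
$D$ and $\bar\nu$. The last rows of the $\mathcal A^i$ vanish. The matrix
$\mathcal A^0$ is triangular, with determinant
$\zeta^{2-K}\partial\mathcal C/\partial\zeta$. For $\bar\nu=0$ and $G=1$ this equals
$K(\zeta-\zeta_*)$.

In the spirit of \cite{leray,cb}, we make $\sigma$ an unknown function of a new
time $\lambda$ and of $x$. With
$\mathbb A=\mathcal A^0-\tau(\partial_i\sigma)\mathcal A^i$, we solve
\begin{equation}\label{unif}
\partial_\lambda\sigma=\det\mathbb A,\qquad
\partial_\lambda W=(\mathrm{adj}\,\mathbb A)(\tilde F-\tau\mathcal A^i\partial_iW),
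\end{equation}
starting from $\sigma=\sigma_J$ and $W(\sigma_J)$ at $\lambda=0$. Here spatial
derivatives are taken at fixed $\lambda$. These equations imply
\begin{equation}\label{unif2}
\mathbb A\,\partial_\lambda W=(\partial_\lambda\sigma)(\tilde F-\tau\mathcal A^i\partial_iW).
\end{equation}
By the chain rule, (\ref{unif2}) is equivalent to (\ref{ext}) wherever
$\partial_\lambda\sigma\ne0$. Its last row gives $\partial_\lambda\mathcal C=0$, so
(\ref{C}) is preserved. The advantage of (\ref{unif}) is that it remains regular
when $\det\mathbb A=0$.

Consider first the reference orbits, obtained by dropping the gradients and
setting $D=\bar\nu=0$. Start them from $\xi_J(x)$, for real $x$, and from the root
$\zeta\in(\zeta_*,1]$ of (\ref{C}). They satisfy
\begin{equation}\label{ref}
\begin{gathered}
\partial_\lambda\sigma=K(\zeta-\zeta_*),\qquad \partial_\lambda\zeta=-2\beta\zeta(1-\zeta),\\
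\xi=e^{\beta(\sigma-\sigma_J)}\xi_J,\qquad |\xi|^2=\zeta^{K-1}(1-\zeta).
\end{gathered}
\end{equation}
The equation for $\zeta$ is logistic, so $\zeta$ stays positive. Every orbit with
$\xi_J\ne0$ crosses $\zeta_*$ once, and at the crossing
$e^{\beta(\sigma-\sigma_J)}|\xi_J|=c_K$. The crossing occurs at smaller $\lambda$
for larger $|\xi_J|$. Let $L-1$ be the crossing value of $\lambda$ for
$|\xi_J|=\kappa\delta_1$. On $[0,L]$ all the reference orbits lie in a fixed compact
set where (\ref{unif}) is regular.

Apply Lemma 1 to the unknown $(\sigma-\sigma_J,W)$, with
\[
\delta=\tau_J,\qquad \ell=\he\,r_J,\qquad r=2\ell .
\]
By (\ref{entry}) and Cauchy's inequality, the data on $S_r$ are within $O(\he)$ of
the reference data at $\mathrm{Re}\,x$. Their gradient-free orbits thus stay within
$O(\he)$ of the reference orbits. Also $\delta/\ell=O(\he)$. The solution of
(\ref{unif}) therefore exists on $[0,L]\times\T$ and is within $O(\he)$ of
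(\ref{ref}). Its first two spatial derivatives, weighted by $\tau$ and $\tau^2$,
are $O(\he)$. In particular
\[
\partial_\lambda\sigma=K(\zeta-\zeta_*)+O(\he),\qquad
\partial_\lambda^2\sigma=-2\beta K\zeta(1-\zeta)+O(\he).
\]
At any zero of $\partial_\lambda\sigma$, the second expression equals
$-2\beta\zeta_*+O(\he)<0$. So there is at most one zero for each $x$. For
$x\in\Omega$ there is exactly one, $\lambda_s(x)$, and it is analytic in $x$.

Put $\sigma_s(x)=\sigma(\lambda_s(x),x)$, and let $t_s$ be the corresponding time.
Comparison with (\ref{ref}) gives (\ref{surface}). Since $\partial_\lambda\sigma=0$
at $\lambda_s$, we have $\tau\partial\sigma_s=O(\he)$, so the graph is spacelike.
Before the zero, $(\lambda,x)\mapsto(\sigma,x)$ is an analytic diffeomorphism, and
we obtain a solution of the original equations.

For $x\notin\Omega$, compare the reference orbit with the one having initial
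amplitude $\kappa\max|\xi_J|$. The former has no smaller $\zeta$, and hence no
smaller $\partial_\lambda\sigma$. So $\sigma(\lambda,x)$ keeps increasing at least
until it reaches
\[
\sigma_J+\frac1\beta\ln\frac{c_K}{\kappa\max|\xi_J|}-O(\he).
\]
This exceeds $\min\sigma_s$ by $\beta^{-1}\ln(1/\kappa)-O(\he)>0$. We have proved
(ii) and (iii).

Near $\lambda_s$, the difference $\sigma_s-\sigma$ is $(\lambda_s-\lambda)^2$ times a
positive analytic function. All the unknowns are therefore analytic in $x$ and
$\sqrt{t_s-t}$. At $\lambda_s$ we have $\zeta=\zeta_*+O(\he)>0$ and
$\partial_\lambda\zeta<0$. This gives the stated expansion of $\rho$. The squared
fluid speed there is $1-\zeta/G^2=1/K+O(\he)$.

The equations for $X=(h,Z,\chi)$ contain no derivatives of the fluid variables,
and the corresponding block of $\mathbb A$ is $I+O(\he)$. By (\ref{unif2}),
$\partial_\lambda X/\partial_\lambda\sigma$ is regular at $\lambda_s$. Thus the
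derivatives of $X$ in the coordinates $(t,x)$ extend continuously to $t=t_s$, and
so does the curvature.

Finally, the spacetime scalar curvature is $\rho-3p$. Its time derivative is
$(1-3c_s^2)\partial_t\rho$, and $c_s^2=K+O(\he)$. It therefore diverges like
$(t_s-t)^{-1/2}$ along the geodesic $x=\text{const}$, which is impossible if that
geodesic continues in a $C^3$ metric. This proves (v) and completes the proof of
Theorem 1. \hfill$\square$

\bigskip
\noindent\textbf{Generic data (proof of Corollary 1).}
If $\Gamma>0$, then $\psi\not\equiv0$ by (\ref{psi}). Equation (\ref{surface}) gives
$a(T)^\beta\max|\psi|=c_K+O(\he)$. Together with (\ref{psi}) and
$\ln a=H_*t+O(1)$, this yields (\ref{life}).

The right-hand sides of (\ref{con}), as functions of $(n,u_i)$, have an invertible
Jacobian on the background, where $\rho+p>0$. So $(h,\chi)$ may be prescribed
freely near $(I,0)$, and the constraints then determine the fluid analytically. We
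give the data the norm
\[
\sup_{S_R}\big(|h-I|+|\partial h|+|\partial^2h|+|\chi|+|\partial\chi|\big),
\]
which controls $\varepsilon$. For a trace-free symmetric trigonometric polynomial
$\Pi_{ij}(x)$ and a small number $\epsilon>0$, take at $\tin$
\[
h=I,\qquad \chi=-\epsilon(1+A)\rho_*\,a\bar\nu H^{-1}\Pi .
\]
Since $(\rho+p)\gamma u_i=(1+A)\rho_*a\bar\nu G\xi_i$, the constraints give
\begin{equation}\label{ex}
N=1+O(\epsilon^2),\qquad \xi_i=\epsilon\,\partial_j\Pi_{ij}+O(\epsilon^2).
\end{equation}

Put $y=k_0x^3$. Let $\Pi_{13}=\Pi_{31}=\sin y$ and $\Pi_{23}=\Pi_{32}=-\cos y$, with
the other entries zero. Then $\partial_j\Pi_{ij}=k_0(\cos y,\sin y,0)$, a helical
flow with nonzero curl. For these data $\Gamma\asymp\varepsilon\asymp\epsilon$.

Nonzero vorticity is an open condition. Join any data in a small ball to a helical
example by a segment in the space of $(h,\chi)$. The vorticity at a fixed point is
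analytic along the segment and is not identically zero, so its zeros are isolated.
This proves density, and hence (a).

For (b), take $\tin$ late enough that $\sigma_0=\sigma_{\rm in}$ is allowed. Then
$a\bar\nu\le1$, so for small $\epsilon$ we have $M_0\le C\epsilon$ with $C$
independent of $\tin$. By (\ref{B5}) and (\ref{ex}),
\[
e^{\beta\sigma_0}\psi_i=\epsilon\,[\partial_j\Pi_{ij}+O(\eta)+O(\epsilon)],
\]
and $\eta\to0$ as $\tin\to\infty$. For the helical data, and all data sufficiently
near them, it follows that $\min|\psi|>\frac12\max|\psi|$. Thus $\Omega=\T$. The
time $t$ is then bounded, and so is the length of every future directed timelike
curve starting at $\tin$.

For $\Pi=\mathrm{diag}(1,1,-2)\cos y$ the same formula gives $\psi\not\equiv0$. The
initial one-form is now $w_3(x^3)\,dx^3$ with $w_3$ odd, so it is exact. These are
the required potential flows. \hfill$\square$

\bigskip
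We now specialize to the families of \cite{pc}, taking $\Gamma\asymp\varepsilon$.

\medskip
\noindent\textbf{I.} $\alpha=1$. Here $K=1+2A$. For the original Chaplygin gas,
$A=0$, the velocity becomes null at $a(T)\asymp\varepsilon^{-1/2}$. For $A>0$ the
singularity of Case D forms at $a(T)\asymp\varepsilon^{-1/(2+6A)}$.

The case $A=0$ also clarifies \cite{lfw}. The estimates stated there bound the
perturbation of the gradient of the potential by $C\varepsilon$, while the
background gradient decays. They do not keep the gradient timelike, and
Corollary 1(b) shows that for $\alpha=1$ it need not remain so.

\medskip
\noindent\textbf{II.} $\alpha=(1-A)/(1+A)$. Here $K=1$ for every $A$. The whole
family ends as in Case C, at $a(T)\asymp\varepsilon^{-1/2}$. For $0\le A<1$ this
happens although the sound speed never exceeds that of light. The member $A=1$,
$\alpha=0$ is the stiff fluid with a cosmological constant, so the instability of
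\cite{fourn} extends to rotating analytic data.

\medskip
\noindent\textbf{III.} $\alpha=(1-3A)/(1+3A)$. Here $K=(1+2\alpha)/3$ and
$\beta=2\alpha$. The theorem applies for $\alpha\ge1$ and gives
$a(T)\asymp\varepsilon^{-1/(2\alpha)}$.

\section{Raychaudhuri Equation}

By (\ref{close}), the geodesic observers $x=\text{const}$ see nearly the FRW
expansion up to the end. Observers moving with the gas do not. Their expansion and
deceleration parameter are
\[
\theta=\nabla_au^a=-\frac{\dot n}{n},\qquad q=-1-\frac{3\dot\theta}{\theta^2},
\]
where a dot now denotes proper time along the flow. The Raychaudhuri equation
\cite{ray}, with shear $\sigma_{ab}$ and rotation $\omega_{ab}$, reads
\begin{equation}\label{ray}
\tfrac13\theta^2q=\tfrac12(\rho+3p)+\sigma_{ab}\sigma^{ab}-\omega_{ab}\omega^{ab}-\nabla_a\dot u^a .
\end{equation}
In FRW only the first term on the right survives, and $q\to-1$. We follow a flow
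line to the singular hypersurface and let $s$ be the proper time that remains.

\medskip
\noindent\textbf{I.} $K=1$. The field $V^i$ is analytic across the hypersurface,
and the flow line meets it transversally at some time $t_e$. Along the line,
$\zeta$ has a simple zero at $t_e$. Hence $s=\int_t^{t_e}\sqrt\zeta\,G^{-1}dt$ is
$(t_e-t)^{3/2}$ times a positive analytic function. It follows that
$n=\bar n\sqrt\zeta$ is $s^{1/3}$ times a positive analytic function of $s^{2/3}$.
Therefore
\begin{equation}
\theta=\frac1{3s}+O(s^{-1/3}),\qquad q=-10+O(s^{2/3}).
\end{equation}
The volume of a fluid element diverges like $s^{-1/3}$. The gas experiences a big
rip, although $p/\rho>-1$ until the last instant. The limit $-10$ is independent of
$A$, $B$, $\alpha$ and the data. This is a kinematic singularity of the kind found
in homogeneous models in \cite{chl}, but here it occurs at a finite cosmic time.

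\medskip
\noindent\textbf{II.} $K>1$. In the coordinates of Case D the flow lines obey
\[
\frac{dx^i}{d\lambda}=\frac{(\partial_\lambda\sigma)V^i}{H-V^j\partial_j\sigma},\qquad
\frac{dt}{d\lambda}=\frac{\partial_\lambda\sigma}{H-V^j\partial_j\sigma}.
\]
The denominator is $H+O(\he)$, so these equations are regular. The function
$dt/d\lambda$ has a simple zero at the endpoint, where $\gamma$ is finite. Thus $n$
is analytic in $\sqrt s$, with $n=n_e(1+c\sqrt s+\cdots)$ and $c>0$. Consequently
\begin{equation}
\theta\sim\frac{c}{2\sqrt s},\qquad q\sim-\frac{3}{c\sqrt s}\to-\infty .
\end{equation}

In both cases $\rho+3p$ stays bounded. The divergence of $\theta^2q$ in
(\ref{ray}) comes from the shear, rotation and acceleration terms, which vanish in
the FRW model.

\section{Concluding Remarks}

We have followed all sufficiently small analytic perturbations of the flat MCG
universe with $K\ge1$, using the full Einstein--Euler equations. The findings are
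as follows.

1. The hyperbolic sine law of \cite{pc} holds without symmetry, with a small
relative error, throughout the evolution described by Theorem 1.

2. It can hold for ever only if the initial circulation vanishes on every loop. An
open dense set of data breaks down in finite time, and so do some potential flows.

3. When the circulation is comparable to the size of the perturbation, the number
of e-folds before breakdown is $\ln(1/\varepsilon)/(3K-1)+O(1)$. The singular
hypersurface is spacelike and is located by (\ref{surface}).

4. For $K=1$ the gas reaches $p=-\rho$ in finite time, its velocity becomes null,
and $q\to-10$. For $K>1$ a weak sudden singularity forms at finite density, and
$q\to-\infty$.

The analysis has three limitations. The data are analytic, and we have not proved
the theorem for data that are merely smooth. The singular hypersurface is
described only where $|\psi|$ exceeds a fixed, arbitrarily small, fraction of its
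maximum. Finally, the singularities are mild: we do not exclude continuations of
lower regularity for $K>1$, or continuations with a different matter model for
$K=1$.

\end{document}
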